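\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\times}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\begin{document}
\title[Symmetric periodic orbits and the Weinstein conjecture]{Symmetric periodic orbits on starshaped hypersurfaces\\ and the Weinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Reeb flow version of Seifert's conjecture predicts $n$ symmetric periodic orbits on every starshaped hypersurface in $\C^n$ which is invariant under complex conjugation. We prove that this conjecture, and in fact any unbounded lower bound, implies the Weinstein conjecture for every contact structure on $S^{2k-1}$ when $k$ is not divisible by $4$. A second symmetric periodic orbit in $\C^{2k+1}$ already implies the Weinstein conjecture for all contact structures on $S^{2k-1}$ in the standard homotopy class. The proof embeds the given Reeb flow into the symmetric dynamics of a smooth starshaped hypersurface and then collapses a disk of periodic orbits.
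\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A starshaped hypersurface in $\C^n$ which is invariant under complex conjugation always carries a symmetric periodic orbit, also called a brake orbit. This is a theorem of Rabinowitz \cite{Rab87}. The question of how many there must be goes back to Seifert \cite{Sei48}, who expected $n$ of them for mechanical systems. The Reeb flow version of his conjecture, as stated by Gao and Li \cite{GL26a,GL26b}, asks for $n$ symmetric periodic orbits on every smooth invariant starshaped hypersurface.

Much of the progress on this conjecture assumes convexity or a lower bound on indices. For dynamically convex hypersurfaces in $\C^2$, Frauenfelder and Kang \cite{FK16} constructed an invariant global surface of section and deduced that the number of symmetric periodic orbits is two or infinite. Liu and Zhang \cite{LZ14} proved the conjecture for centrally symmetric strictly convex hypersurfaces. Kim, Kim, and Kwon \cite{KKK22} introduced equivariant wrapped Floer homology to the problem. Recently Gao and Li \cite{GL26b} found three symmetric periodic orbits on every real dynamically convex hypersurface for $n\geq3$, and $n$ of them in the nondegenerate case.

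This paper concerns the conjecture without convexity. We show that it contains the Weinstein conjecture \cite{Wei79} for a large class of contact spheres, which need not be standard, tight, or fillable. From a contact form on $S^{2k-1}$ and an invariant starshaped hypersurface $M\subset\C^m$ we construct an invariant starshaped hypersurface in $\C^{2k+m}$ containing $M$. It has a symmetric periodic orbit outside $M$ if and only if the contact form has a periodic Reeb orbit. The only hypothesis on the contact form is homotopical, and for $m\geq 3$ it holds automatically unless $4$ divides $k$. Consequently, a single contact form of this kind without periodic orbits would make the minimal number of symmetric periodic orbits a bounded function of the dimension.

We neither prove nor disprove Seifert's conjecture. Our result is an implication between the two conjectures. The Weinstein conjecture is known in dimension three \cite{Hof93,Tau07} and for many contact structures in higher dimensions. To our knowledge it is open for general contact structures on spheres of dimension at least five, even in the standard homotopy class.

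The proof has three steps. First we turn periodic orbits into symmetric ones by the familiar passage to a product, with the involution exchanging the factors. Next we embed a neighborhood of the relevant invariant cone, multiplied by a thin ball, into a complex vector space. The embedding respects the involutions and the Liouville vector fields. This step combines Gromov's $h$-principle for open manifolds with Nash twists \cite{Nas54}, in the manner of the isosymplectic embedding theorems in \cite{Gro86} and \cite[Chapter 12]{EM02}. Filling in the tip of the cone creates a disk of unwanted orbits, and in the last step we collapse this disk to a point. The idea of removing fixed points by collapsing a contractible set is taken from Buhovsky, Humili\`ere, and Seyfaddini \cite{BHS18}. Their construction yields a homeomorphism. Here the result is smooth, because aperiodicity survives an arbitrary slowing down of the flow.

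\section{Statement of the results}

We equip $\C^n$ with the standard symplectic form $\om$, the radial Liouville vector field $Z$, and complex conjugation $\rho$. Hamiltonian vector fields are defined by $\iota_{X_H}\om=-dH$. A closed smooth hypersurface $M\subset\C^n\setminus\{0\}$ is \emph{starshaped} if it meets every ray from the origin exactly once and transversally. It is \textbf{real} if $\rho(M)=M$. The periodic Reeb orbits of $\iota_Z\om|_M$ are the closed characteristics of $M$, and we identify them with their images.

A periodic orbit on a real starshaped hypersurface is \textbf{symmetric} if it is invariant under $\rho$. Since $\rho$ reverses the flow, a periodic orbit is symmetric if and only if it meets $\R^n$. Let $b(n)$ be the minimal number of symmetric periodic orbits on a real starshaped hypersurface in $\C^n$. Rabinowitz's theorem and irrational ellipsoids show that $1\leq b(n)\leq n$. The Reeb flow version of Seifert's conjecture asserts that $b(n)=n$.

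Let $k\geq2$ and let $\alpha$ be a contact form on the unit sphere $S^{2k-1}\subset\R^{2k}$. We pull it back to $\R^{2k}\setminus\{0\}$ by radial projection and set
$$
\om_\alpha=d(|u|^2\alpha),\qquad u\in\R^{2k}\setminus\{0\}.
$$
Then $u\mapsto(\om_\alpha)_u$ maps $S^{2k-1}$ into the space of nondegenerate skew forms on $\R^{2k}$.

\begin{Def}
The form $\alpha$ is \textbf{formally standard} if this map is null-homotopic. It is \textbf{stably standard} if $u\mapsto(\om_\alpha)_u\oplus\om$ is null-homotopic among nondegenerate skew forms on $\R^{2k}\x\C$.
\end{Def}

If $\ker\alpha$ is homotopic to the standard contact structure as an almost contact structure, then $\alpha$ is formally standard. The obstruction to being stably standard lies in
$$
\pi_{2k-1}\big(SO(2k+2)/U(k+1)\big)\cong\pi_{2k-1}(SO/U)\cong\pi_{2k}(O).
$$
By Bott periodicity \cite{Bot59}, this group vanishes unless $4$ divides $k$. So in all other cases every contact form on $S^{2k-1}$ is stably standard.

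\begin{Thm}\label{thm:main}
Let $M\subset\C^m$ be a real starshaped hypersurface and let $\alpha$ be a contact form on $S^{2k-1}$. Assume either that $\alpha$ is formally standard and $m\geq1$, or that $\alpha$ is stably standard and $m\geq3$. Then there is a real starshaped hypersurface $M'\subset\C^{2k}\x\C^m$ with the following properties.
\begin{itemize}
\item[1.] $M'\cap(\{0\}\x\C^m)=\{0\}\x M$, and the characteristics of $M$ are characteristics of $M'$.
\item[2.] $M'$ has a symmetric periodic orbit outside $\{0\}\x M$ if and only if $\alpha$ has a periodic Reeb orbit.
\end{itemize}
\end{Thm}

The proof is completed in Section 6. We first record the consequences.

\begin{Cor}\label{cor:b}
Suppose that $\alpha$ has no periodic Reeb orbit.
\begin{itemize}
\item[1.] If $\alpha$ is formally standard, then $b(n)=1$ for every $n\equiv1\pmod{2k}$.
\item[2.] If $\alpha$ is stably standard, then $b(n)\leq 2k+2$ for every $n$.
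\end{itemize}
\end{Cor}
\begin{proof}
Theorem \ref{thm:main} gives $b(m+2k)\leq b(m)$, for $m\geq1$ in the first case and for $m\geq3$ in the second. Now use $b(1)=1$ in the first case, and $b(m)\leq m$ for $m\leq 2k+2$ in the second.
\end{proof}

\begin{Thm}\label{thm:weinstein}
If the sequence $b(n)$ is unbounded, in particular if the Reeb flow version of Seifert's conjecture holds, then every stably standard contact form on a sphere has a periodic Reeb orbit. This includes every contact form on $S^{2k-1}$ for $4\nmid k$.

If $b(2k+1)\geq2$, then every formally standard contact form on $S^{2k-1}$ has a periodic Reeb orbit.
\end{Thm}

This is immediate from Corollary \ref{cor:b}. For example, the bound $b(5)\geq2$ would imply Hofer's theorem \cite{Hof93} for the overtwisted structure on $S^3$ in the standard homotopy class.

\section{The symmetric model}

A \emph{cone} in a Euclidean vector space is a set which omits the origin and is invariant under the dilations $p\mapsto cp$, $c>0$. Its \emph{link} is its intersection with the unit sphere. Throughout, $Z$ denotes one half of the Euler vector field. A differential form on an open cone is \emph{conic} if dilation by $c$ multiplies it by $c^2$. A closed conic $2$-form $\Om$ equals $d(\iota_Z\Om)$. Conic symplectic forms correspond to contact forms $\gamma$ on the link through
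$$
\gamma\longmapsto\Om[\gamma]:=d(|p|^2\gamma).
$$

All our vector spaces carry an orthogonal involution, which we always denote by $\rho$. A form is \emph{real} if $\rho$ changes its sign. A map is \emph{compatible} if it commutes with $\rho$ and with the dilations. In this section and the next, neighborhoods of cones are understood to be $\rho$-invariant open cones.

\subsection{The product}
After pulling back $\alpha$ by a reflection if necessary, we may assume that $\om_\alpha$ induces the same orientation as the standard form $\om$ on $\R^{2k}$. Put
$$
E=\R^{2k}\x\R^{2k},\qquad \rho(u,v)=(v,u),\qquad \Om_E=\om\oplus(-\om).
$$
The triple $(E,\Om_E,\rho)$ is linearly isomorphic to $\C^{2k}$ with its standard structures, so we may construct $M'$ in $E\x\C^m$. In the coordinates $x=(u+v)/2$ and $y=(u-v)/2$, the real locus of $E$ is $\{y=0\}$. Consider the cones
$$
X=\{u\neq0,\ v\neq0\},\qquad N_0=\{|u|=|v|\neq0\},\qquad L=X\cap\{y=0\}.
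$$
On $X$ we have the real conic symplectic form $\Om_\alpha=\om_\alpha\oplus(-\om_\alpha)$ and the invariant function
$$
G_0=\tfrac12(|u|^2+|v|^2).
$$
The Hamiltonian flow of $G_0$ preserves $|u|$ and $|v|$. It moves $u/|u|$ forward and $v/|v|$ backward along the Reeb flow of $\alpha$, at half speed. Hence it preserves $N_0$, and it has a periodic orbit through a point $(u,u)\in L$ if and only if the Reeb orbit through $u/|u|$ is periodic.

\subsection{Normalization near the real locus}
Let $j=0$ under the first assumption of Theorem \ref{thm:main} and $j=1$ under the second, so that $m\geq2j+1$. Put $P=\R^{2k}\x\C^j$. There is a smooth family $\om_t(u)$, $t\in[0,1]$, of nondegenerate skew forms on $P$, depending only on $u/|u|$, with $\om_0=\om\oplus\om$ and $\om_1(u)=(\om_\alpha)_u\oplus\om$.

Write the points of $P\x P$ as $((u,u'),(v,v'))$ and let $\rho$ exchange the factors. Let $\hat x,\hat y\in P$ be half the sum and half the difference of the two components. Their $\R^{2k}$-components are $x$ and $y$. On the cone
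$$
X'=X\x\C^j\x\C^j\subset P\x P
$$
we obtain nondegenerate real conic $2$-forms
$$
\Om_t=\om_t(u)\oplus(-\om_t(v)).
$$
They need not be closed. However, $\Om_0$ has constant coefficients and $\Om_1=\Om_\alpha\oplus\om\oplus(-\om)$. Let $L'=X'\cap\{\hat y=0\}$. By ``near $L'$'' we mean on a set $\{|\hat y|<c|x|\}$ with $c>0$.

\begin{Lemma}\label{lem:normal}
There is an isotopy $\theta_t$ of compatible diffeomorphisms of $X'$ with $\theta_0=\Id$ and the following properties.
\begin{itemize}
\item[i)] $\theta_t^*\Om_t=\Om_0$ on $TX'|_{L'}$ for all $t$, and $\theta_1^*\Om_1=\Om_0$ near $L'$.
\item[ii)] $\theta_1$ does not change $u'$ and $v'$, and it fixes $\{y=0\}$ pointwise.
\item[iii)] If $\theta:X\to X$ is the restriction of $\theta_1$ to $\{u'=v'=0\}$, then $\theta_1=\theta\x\Id$ near $L'$.
\end{itemize}
\end{Lemma}
\begin{proof}
At a point of $L'$, in the coordinates $(\hat x,\hat y)$, we have
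\begin{equation}\label{eq:diag}
\Om_t\big((\xi,\eta),(\xi',\eta')\big)=2\om_t(x)(\xi,\eta')-2\om_t(x)(\xi',\eta).
\end{equation}
Let $g$ be the scalar product on $P$. The bilinear form $B_{t,s}=s\om_t(x)+(1-s)g$ is nondegenerate for every $s\in[0,1]$, since its symmetric part is positive definite when $s<1$. Define $A_{t,s}(x)\in GL(P)$ by
$$
B_{t,s}(\,\cdot\,,A_{t,s}\,\cdot\,)=B_{0,s}.
$$
Then $A_{t,0}=A_{0,s}=\Id$. Moreover $A_{1,s}$ is block diagonal and is the identity on $\C^j$.

Choose a cutoff function $\beta$ supported in $[0,\frac12)$ and equal to $1$ near $0$. Let $\psi_t$ be the time-one map of the system
$$
\frac{d\hat x}{ds}=0,\qquad \frac{d\hat y}{ds}=\beta\Big(\frac{|\hat y|}{|x|}\Big)(\partial_sA_{t,s})A_{t,s}^{-1}\hat y.
$$
It is a compatible diffeomorphism of $X'$, given near $L'$ by $(\hat x,\hat y)\mapsto(\hat x,A_{t,1}\hat y)$, and $\psi_0=\Id$. By \eqref{eq:diag}, $\psi_t^*\Om_t=\Om_0$ on $TX'|_{L'}$. The map $\psi_1$ satisfies ii) and iii). In particular, near $L'$ we have $\psi_1^*\Om_1=\Theta\oplus\om\oplus(-\om)$, where $\Theta$ is a real conic symplectic form near $L$ which agrees with $\Om_E$ on $TX|_L$.

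We now apply Moser's argument. Put $\Theta_s=(1-s)\Om_E+s\Theta$ and define vector fields $Y_s$ near $L$ by
$$
\iota_{Y_s}\Theta_s=-\iota_Z(\Theta-\Om_E).
$$
They vanish on $L$ and are invariant under $\rho$ and dilations. Regard them as vector fields on a neighborhood of $L'$ and multiply them by $\beta(|\hat y|/(c|x|))$ for small $c$. The resulting fields are Lipschitz and bounded by a constant times $|y|$. They therefore generate a compatible isotopy $\chi_s$ of $X'$ which satisfies ii) and which near $L'$ is the product of the Moser isotopy with the identity. Thus $\chi_1^*\psi_1^*\Om_1=\Om_0$ near $L'$. Since $\Theta_s=\Om_E$ on $TX|_L$, each $\chi_s$ preserves $\Om_0$ on $TX'|_{L'}$. Set $\theta_t=\psi_t\circ\chi_t$.
\end{proof}

From now on we work on $X$ with
$$
\Om=\theta^*\Om_\alpha,\qquad G=G_0\circ\theta,\qquad N=\theta^{-1}(N_0).
$$
They have the following properties.
\begin{itemize}
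\item[(M1)] $\Om$ is a real conic symplectic form which equals $\Om_E$ near $L$.
\item[(M2)] $G$ is invariant and homogeneous of degree two. It is bounded above by a constant times $|x|^2+|y|^2$, and $G=|x|^2$ on $L$.
\item[(M3)] $N\supset L$ is a $\rho$-invariant cone with compact link, and it is preserved by the flow of $G$.
\item[(M4)] The orbit of $G$ through a point $x\in L$ is periodic if and only if the Reeb orbit of $\alpha$ through $x/|x|$ is periodic.
\end{itemize}

\subsection{A path of contact forms}
A \emph{formal contact structure} on a manifold $V$ is a hyperplane field $\xi$, not necessarily coorientable, together with a nondegenerate $2$-form on $\xi$ with values in $TV/\xi$. A contact structure defines one through its curvature. We use the following case of Gromov's relative parametric $h$-principle for open, diffeomorphism invariant relations, see \cite{Gro86} and \cite[Sections 7.2 and 10.3]{EM02}.

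\begin{Thm}[Gromov]\label{thm:gromov}
Let $V$ be an open manifold and let $A\subset V$ be a closed subset such that every component of $V\setminus A$ contains a ray which is proper in $V$. If two contact structures on $V$ are joined by a path of formal contact structures which is constant near $A$, then they are joined by a smooth path of contact structures which is constant near $A$.
\end{Thm}

Let $Y$ be the link of $X'$ and put $A_\delta=Y\cap\{|\hat y|\leq\delta|x|\}$.

\begin{Prop}\label{prop:path}
There are $\delta>0$ and a smooth path $\gamma_t$ of real contact forms on $Y$, constant on $A_{2\delta}$, such that $\Om[\gamma_0]=\Om_0$ and $\Om[\gamma_1]=\theta_1^*\Om_1$.
\end{Prop}
\begin{proof}
The coefficients of $\theta_t^*\Om_t$ are dilation invariant and do not depend on $u'+v'$. By Lemma \ref{lem:normal} they converge uniformly to those of $\Om_0$ as $|\hat y|/|x|\to0$. Interpolating linearly with $\Om_0$ by an invariant cutoff function, we obtain a path $\Om_t'$ of nondegenerate real conic $2$-forms from $\Om_0$ to $\theta_1^*\Om_1$. It is constant on the cone over $A_{3\delta}$ for some $\delta\in(0,\frac13)$.

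The hyperplane fields $\ker(\iota_Z\Om_t'|_Y)$, with the restrictions of $\Om_t'$, form a path of formal contact structures on $Y$. Since $\rho$ changes the signs of both $\iota_Z\Om'_t$ and $\Om'_t$, this path descends to the manifold $V=(Y\setminus L')/\rho$.

The set $Y\setminus A_{2\delta}$ is obtained from the connected open subset $\{|\hat y|>2\delta|x|\}$ of the unit sphere by deleting $\{u=0\}$ and $\{v=0\}$. These submanifolds meet that subset and have codimension at least four. Hence $Y\setminus A_{2\delta}$ is connected and contains a ray which is proper in $Y$. So Theorem \ref{thm:gromov} applies to $V$ and the image of $A_{2\delta}\setminus L'$.

Lift the resulting path to $Y\setminus L'$ and extend it constantly over $Y\cap L'$. This gives a path of $\rho$-invariant contact structures on $Y$, which we coorient by continuity from $t=0$. The involution reverses the coorientation for all $t$. At $t=1$ the coorientation is the given one, because this is so on $A_{2\delta}$ and $Y$ is connected. Positive defining forms constitute a convex set. We can therefore choose a smooth path of them which has the prescribed ends and is constant on $A_{2\delta}$. Finally replace $\gamma_t$ by $\frac12(\gamma_t-\rho^*\gamma_t)$.
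\end{proof}

\section{Real symplectic embeddings}

In this section we show that the change from $\gamma_0$ to $\gamma_1$ can be absorbed by a single complex coordinate. We call a $1$-form on $Y$ \emph{elementary} if it has the form
$$
\eta=a^2db-\rho^*(a^2db).
$$
Here $b$ is a smooth function on an open set $B\subset Y\setminus A_\delta$ with $B\cap\rho(B)=\emptyset$, and $a$ is a smooth function with compact support in $B$.

\begin{Lemma}\label{lem:twist}
Let $O\subset Y$ be an invariant open set with cone $\hat O$. Let $\gamma$ be a real $1$-form and $\eta$ an elementary form such that $\gamma+s\eta$ is contact on $O$ for all $s\in[0,1]$. Then for every $\epsilon>0$ there is a compatible symplectic embedding of a neighborhood of $\hat O\x\{0\}$ in $(\hat O\x\C,\Om[\gamma+\eta]\oplus\om)$ into $(\hat O\x\C,\Om[\gamma]\oplus\om)$. It is the identity over the cone on $A_\delta$, and it sends $(p,0)$ to a point $(p,w(p))$ with $|w(p)|\leq\epsilon|p|$.
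\end{Lemma}
\begin{proof}
For large $\nu$ set $w=\sqrt{2/\nu}\,ae^{i\nu b}$ on $B$. Extend $w$ to $\rho(B)$ by $w\circ\rho=\bar w$, by zero to the rest of $Y$, and homogeneously of degree one to $X'$. Then $|w(p)|\leq\epsilon|p|$ and $w^*(\iota_Z\om)=|p|^2\eta$, so that
$$
\Om[\gamma+s\eta]=\Om[\gamma]+s\,w^*\om.
$$
Let $T_s(p,z)=(p,z+sw(p))$. The forms
$$
\Xi_s=T_s^*\big(\Om[\gamma+(1-s^2)\eta]\oplus\om\big),\qquad s\in[0,1],
$$
are symplectic on $\hat O\x\C$. Writing $z=z_1+iz_2$ and $w=w_1+iw_2$, we find that the terms quadratic in $s$ cancel:
$$
\Xi_s=\Om[\gamma+\eta]\oplus\om+s\,d\mu,\qquad \mu=z_1\,dw_2-z_2\,dw_1.
$$
The form $\mu$ is real and conic. It vanishes at the points of $\{z=0\}$ and over the complement of the support of $w$. Hence the vector fields defined by $\iota_{Y_s}\Xi_s=-\mu$ have a compatible time-one map $\chi$ near $\hat O\x\{0\}$ which fixes all these points. It satisfies $\chi^*\Xi_1=\Xi_0$, and $T_1\circ\chi$ is the required embedding.
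\end{proof}

\begin{Prop}\label{prop:embed}
There are a neighborhood $U$ of $N\x\{0\}$ in $X\x\C^m$ and a compatible symplectic embedding
$$
\Psi:(U,\Om\oplus\om)\longrightarrow(E\x\C^m,\Om_E\oplus\om)
$$
which is the identity near $L\x\{0\}$ and satisfies $y\circ\Psi\neq0$ on $(N\setminus L)\x\{0\}$.
\end{Prop}
\begin{proof}
By taking a product with the identity, it suffices to treat $m=2j+1$. We identify $\C^{2j}$ with $\C^j\x\C^j$, equipped with $\om\oplus(-\om)$ and the exchange of factors. Then $X\x\C^m=X'\x\C$, and we regard $N$ as a subset of $X'$. Let $O\subset Y$ be a relatively compact invariant open neighborhood of the link of $N$.

\emph{Step 1: Decomposition into elementary forms.} Cover the closure of $O\setminus A_{2\delta}$ by finitely many coordinate balls $B_i\subset Y\setminus A_\delta$ with $B_i\cap\rho(B_i)=\emptyset$ and coordinates $b_{il}$. Choose smooth functions $\vartheta_i$ with compact support in $B_i$ such that $\sum_i(\vartheta_i^2+\vartheta_i^2\circ\rho)=1$ on $O\setminus A_{2\delta}$. For $t<t'$ write $\gamma_{t'}-\gamma_t=\sum_lc_{il}\,db_{il}$ on $B_i$. Since $\gamma_{t'}-\gamma_t$ is real and vanishes on $A_{2\delta}$, we have on $O$
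$$
\gamma_{t'}-\gamma_t=\sum_{i,l}\big(\vartheta_i^2c_{il}\,db_{il}-\rho^*(\vartheta_i^2c_{il}\,db_{il})\big).
$$
Let $c$ be a fixed large multiple of $t'-t$, so that $|c_{il}|<c$ on the support of $\vartheta_i$. Then
$$
\vartheta_i^2c_{il}\,db_{il}=\big(\vartheta_i\sqrt{c+c_{il}}\big)^2db_{il}+\big(\vartheta_i\sqrt c\big)^2d(-b_{il}).
$$
Thus on $O$ the difference $\gamma_{t'}-\gamma_t$ is a sum of a fixed number of elementary forms, whose $C^1$-norms are at most a constant times $t'-t$. The contact condition on $\overline O$ is $C^1$-open. A fine subdivision of $[0,1]$ therefore gives real forms $\gamma^0,\dots,\gamma^r$ with $\gamma^0=\gamma_0$ and $\gamma^r=\gamma_1$ on $O$, such that each $\gamma^{l}-\gamma^{l-1}$ is elementary and each segment $[\gamma^{l-1},\gamma^l]$ consists of contact forms on $O$.

\emph{Step 2: Composition.} Let $e_l$ be an embedding provided by Lemma \ref{lem:twist} for the $l$th segment. Given $\epsilon>0$, we choose $e_1,e_2,\dots$ successively so that $e_1\circ\dots\circ e_l$ is defined near $N\x\{0\}$ and moves each point $(p,0)$, $p\in N$, by less than $\epsilon|p|$. This is possible because the link of $N$ is compact and $e_{l+1}$ can be made to move $N\x\{0\}$ arbitrarily little.

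The composition $e=e_1\circ\dots\circ e_r$ is a compatible embedding with
$$
e^*(\Om_0\oplus\om)=\theta_1^*\Om_1\oplus\om,
$$
and it is the identity over the cone on $A_\delta$. Define
$$
\Psi=e\circ(\theta_1^{-1}\x\Id_\C)\circ(\theta\x\Id_{\C^m}).
$$
By Lemma \ref{lem:normal}, the composition of the last two maps is the identity on $X\x\{0\}$ and near $L\x\{0\}$. Hence $\Psi$ is a compatible symplectic embedding of a neighborhood of $N\x\{0\}$ and is the identity near $L\x\{0\}$.

Let $p\in N\setminus L$. If $|y(p)|\leq\delta|x(p)|$, then $\Psi(p,0)=(p,0)$, and $y(p)\neq0$. Otherwise $|y(p)|/|p|$ is bounded below by a positive constant depending only on $\delta$. In that case $y(\Psi(p,0))\neq0$ as soon as $\epsilon$ is small.
\end{proof}

\section{Collapsing a disk}

We now fill in the tip of $L$. For small $\delta'>0$ consider the open set
$$
\hat X=\{p\in X\mid G(p)>\tfrac12\}\cup\{|x|<1,\ |y|<\delta'\}\subset E.
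$$
By (M1) and (M2), $\Om=\Om_E$ on the intersection of the two pieces. Hence $\Om$ on the first piece and $\Om_E$ on the second define a real symplectic form on $\hat X$. On $\hat X$ we replace $G$ by the continuous function which equals $G$ on the first piece and $\frac12$ elsewhere. For $c\geq1$ put
$$
D_c=\{y=0,\ |x|^2\leq c\}\subset\hat X.
$$
Fix a smooth function $f_0:\R\to[0,\infty)$ with
$$
f_0=0\ \text{ on }(-\infty,2],\qquad f_0'>0\ \text{ on }(2,\infty),\qquad f_0(3)=1.
$$
The function $f_0(G)$ is smooth on $\hat X$, and every point of $D_2$ is a critical point of it. The next proposition removes all of these but one and keeps control of the orbits of all real points.

\begin{Prop}\label{prop:collapse}
Let $O$ be a neighborhood of $D_2$ in $\hat X$. There are a smooth invariant function $F:\hat X\to[0,\infty)$, arbitrarily $C^\infty_{\mathrm{loc}}$-close to $f_0(G)$, a smooth function $f\geq f_0$, and a $\rho$-equivariant symplectic embedding $\Phi:\{G>1\}\to\hat X$ with the following properties.
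\begin{itemize}
\item[i)] $F\circ\Phi=f(G)$, and $f'>0$ on $(1,\infty)$.
\item[ii)] $\Phi(L\cap\{G>1\})=\{y=0\}\setminus\{0\}$.
\item[iii)] For every $p$, either $\Phi(p)=p$ or $\Phi(p)\in O$.
\item[iv)] $F(0)=0$ and $dF(0)=0$.
\end{itemize}
\end{Prop}
\begin{proof}
Shrinking $O$, we may assume that it is open and invariant and that the symplectic form equals $\Om_E$ on it. Choose $2=c_1>c_2>\dots$ converging to $1$.

The linear flow $(x,y)\mapsto(e^{-t}x,e^ty)$ is generated by a quadratic Hamiltonian which is odd in $y$. Multiply this Hamiltonian by an invariant cutoff function which has compact support in $O\cap\{G<c_i\}$ and equals $1$ near $D_{c_{i+1}}$. The resulting flow commutes with $\rho$, fixes $0$, and contracts $D_{c_{i+1}}$ to the origin. Flowing for a long time, we choose successively equivariant symplectomorphisms $g_i$, supported in $O\cap\{G<c_i\}$, such that $\Phi_i=g_1\circ\dots\circ g_i$ satisfies
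\begin{equation}\label{eq:shrink}
0\in\Phi_i(D_{c_{i+1}})\subset\{y=0,\ |x|<1/i\}.
\end{equation}
For $l\geq i$ we have $\Phi_l=\Phi_i$ on $\{G\geq c_{i+1}\}$. So the $\Phi_i$ stabilize locally on $\{G>1\}$ and define there an equivariant symplectic embedding $\Phi$ which satisfies iii). Each $\Phi_i$ maps the real locus onto itself. Hence $\Phi(L\cap\{G>1\})$ is the complement of $\bigcap_i\Phi_i(D_{c_{i+1}})$ in the real locus, and ii) follows from \eqref{eq:shrink}.

For $i\geq1$ let $f_i(s)=f_0(s+2-c_{i+1})$, and set
$$
F=f_0(G)+\sum_{i\geq1}\epsilon_i\,f_i(G\circ\Phi_i^{-1}),\qquad f=f_0+\sum_{i\geq1}\epsilon_if_i.
$$
Every summand of $F$ is smooth and invariant on all of $\hat X$. We choose the numbers $\epsilon_i>0$ after the maps $\Phi_i$, so small that both series converge in $C^\infty_{\mathrm{loc}}$ and $F$ is as close to $f_0(G)$ as desired. Since $c_i\to1$, we have $f'>0$ on $(1,\infty)$.

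For $l>i$ the map $g_l$ is supported in $\{G<c_{i+1}\}$, where $f_i(G)$ vanishes. It therefore preserves $f_i(G)$, and so $f_i(G\circ\Phi_i^{-1})\circ\Phi=f_i(G)$. The same holds for $i=0$ with $\Phi_0=\Id$. This proves i). Finally, each summand of $F$ vanishes near $0$, which gives iv).
\end{proof}

\section{Construction of the starshaped hypersurface}

We now prove Theorem \ref{thm:main}. Consider the compact sets
$$
C_1=N\cap\{1\leq G\leq4\},\qquad C=C_1\cup D_1\subset\hat X.
$$
Note that $C\cap\{y=0\}=D_4$. Let $B\subset\C^m$ be the compact domain bounded by $\epsilon M$. By Proposition \ref{prop:embed} and compactness, we can fix $\epsilon>0$ so small that
\begin{itemize}
\item[(a)] $C_1\x B\subset U$, and $\Psi$ is the identity near $(C_1\cap L)\x B$;
\item[(b)] $y\circ\Psi\neq0$ on $(C_1\setminus L)\x B$.
\end{itemize}
Indeed, (b) holds over a neighborhood of $C_1\cap L$ because $\Psi$ is the identity there, and over the compact rest of $C_1$ by continuity.

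By (a), the map $\Psi$ near $C_1\x B$ and the identity near $D_1\x B$ fit together to an equivariant symplectic immersion $\iota$ of a neighborhood of $C\x B$ in $\hat X\x\C^m$ into $E\x\C^m$. It carries $Z$ to $Z$.

Let $Q_0$ be the function on $\C^m$ which is homogeneous of degree two and equals $1$ on $\epsilon M$. Put $Q=h(Q_0)$, where $h$ is smooth, vanishes to infinite order at $0$, and satisfies $h'>0$ on $(0,\infty)$ and $h(1)=1$. Then $Q$ is smooth and invariant, $B=\{Q\leq1\}$, and $dQ(Z)>0$ away from the origin. On $\hat X\x\C^m$ define
$$
H_0=f_0(G)+Q,\qquad \Sigma_0=H_0^{-1}(1),\qquad K=\Sigma_0\cap(C\x\C^m).
$$
The set $K$ is compact, and $dH_0(Z)=Gf_0'(G)+dQ(Z)$ is positive on $\Sigma_0$. Let $\pi$ be the radial projection onto the unit sphere of $E\x\C^m$.

\begin{Lemma}\label{lem:radial}
The map $\pi\circ\iota$ embeds a neighborhood of $K$ in $\Sigma_0$ as an open subset of the unit sphere. It maps the real points of $K$ onto the real points of the sphere.
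\end{Lemma}
\begin{proof}
Since $\Sigma_0$ is transverse to $Z$, the map is a local diffeomorphism near $K$. By compactness it suffices to prove injectivity on $K$. The function $f_0(G)+Q$ is nondecreasing along the rays of $X\x\C^m$ and along those of $\{y=0\}\x\C^m$, and on each of these rays it takes the value $1$ exactly once.

Suppose that two points of $K$ have the same image. If both lie over $C_1$, then they lie on a common ray of $X\x\C^m$, because $\Psi$ is injective and commutes with dilations. Hence they coincide. If both lie over $D_4$, the same conclusion holds because $\iota$ is the identity there. In the remaining case one point lies over $C_1\setminus L$ and the other over $D_4$. This is impossible, since by (b) the image of the first has $y\neq0$ while the image of the second has $y=0$.

For the last assertion, note that each real ray meets $\Sigma_0$ at a point over $D_3$, where $\iota$ is the identity.
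\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose invariant open neighborhoods $\mathcal V_0\Subset\mathcal V_1$ of $K$ in $\Sigma_0$, relatively compact in the neighborhood given by Lemma \ref{lem:radial}. For small $\tau>0$ set
$$
\mathcal W_i=\{e^sq\mid q\in\mathcal V_i,\ |s|<\tau\},\qquad i=0,1.
$$
Then $\iota$ embeds $\mathcal W_1$, it satisfies $\iota(e^sq)=e^s\iota(q)$ there, and $dH_0(Z)>0$ on $\overline{\mathcal W_1}$.

Take $F$, $f$ and $\Phi$ from Proposition \ref{prop:collapse} and put $H=F+Q$. If $F$ is sufficiently close to $f_0(G)$, the hypersurface $\Sigma=H^{-1}(1)\cap\mathcal W_1$ meets each radial segment of $\mathcal W_1$ exactly once and transversally. Thus $\iota(\Sigma)$ is the radial graph of a positive invariant function over the open subset $\pi(\iota(\mathcal V_1))$ of the sphere. With an invariant cutoff function, extend its restriction to $\pi(\iota(\mathcal V_0))$ to a smooth positive invariant function on the whole sphere. The graph is a real starshaped hypersurface $M''$ with
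$$
\iota(\Sigma\cap\mathcal W_0)\subset M''.
$$

Next consider the set
$$
K'=\big\{(p,z)\in H^{-1}(1)\ \big|\ p=0\ \text{ or }\ p\in\Phi(N\cap\{1<G\leq3\})\big\}.
$$
By (M3) and parts i) and iv) of Proposition \ref{prop:collapse}, the flow of $H$ is complete on $K'$ and preserves it. By part iii), $K'\subset(C\cup O)\x B$. As $O$ shrinks to $D_2\subset C$ and $F$ tends to $f_0(G)$, all limit points of the sets $K'$ lie in $K$. We may therefore choose first $O$ and then $F$ so that $\overline{K'}\subset\mathcal W_0$. It follows that $\iota$ maps the orbits of $H$ in $K'$ onto entire characteristics of $M''$. Since $dH\neq0$ on the compact set $\overline{K'}$, such a characteristic is closed if and only if the orbit is periodic.

Every real point of $M''$ lies in $\iota(K')$. Indeed, by Lemma \ref{lem:radial} it is the image of a real point $(p,z)$ of $\Sigma$. By part ii) of Proposition \ref{prop:collapse}, either $p=0$ or $p=\Phi(p')$ with $p'\in L$ and $G(p')>1$. In the second case $f_0(G(p'))\leq F(p)\leq1$, so that $G(p')\leq3$. To find the symmetric periodic orbits of $M''$, it thus suffices to examine these two cases.

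If $p=0$, then $p$ is at rest and $z$ moves along a characteristic of $\epsilon M$. The map $\iota$ is the identity on $\{0\}\x\epsilon M\subset K'$, and this set meets every ray of $\{0\}\x\C^m$. Hence $M''\cap(\{0\}\x\C^m)=\{0\}\x\epsilon M$, and the characteristics of $\epsilon M$ are characteristics of $M''$.

If $p=\Phi(p')$, the first component of the orbit is
$$
t\longmapsto\Phi\big(\phi_G^{\,f'(G(p'))t}(p')\big),\qquad f'(G(p'))>0,
$$
where $\phi_G$ is the Hamiltonian flow of $G$. If the orbit is periodic, then $\alpha$ has a periodic Reeb orbit by (M4).

Conversely, suppose that $u\in S^{2k-1}$ lies on a periodic Reeb orbit. Let $p'\in L$ be the point on the ray through $u$ with $f(G(p'))=1$. Since $dQ(0)=0$, the orbit through the real point $(\Phi(p'),0)\in K'$ is periodic. Its image is a symmetric periodic orbit of $M''$ outside $\{0\}\x\epsilon M$.

The hypersurface $M'=\epsilon^{-1}M''$ therefore has both asserted properties.
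\end{proof}

\begin{Rmk}
We control the flow of $M'$ only along $\iota(K')$, so the theorem says nothing about the number of nonsymmetric periodic orbits. Since $F$ is flat at the origin, the orbits inherited from $M$ are degenerate in all the new directions. The construction preserves neither convexity nor the mechanical form of a Hamiltonian. It thus has no bearing on the convex, mechanical, or nondegenerate versions of Seifert's conjecture.
\end{Rmk}

\end{document}
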